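\documentclass[aps,prd,nofootinbib,notitlepage,onecolumn]{revtex4-2}
\usepackage{bm,amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=cyan]{hyperref}
\allowdisplaybreaks[1]
\newcommand*{\D}{{\rm d}}
\newcommand*{\mpl}{M_{\rm Pl}}
\newcommand*{\ga}{g_{A}}
\newcommand*{\fax}{f_{\rm ax}}
\newcommand*{\sds}{S_{\rm dS}}
\newcommand*{\sinst}{S_{\rm inst}}
\newcommand*{\cB}{{\cal B}}

\begin{document}
\title{Protection of a closed universe against collapse by the helicity of vector fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the collapse of closed universes in axion-SU(2) inflation and in
inflation with U(1) vector fields kinetically coupled to the inflaton.
Murata and Kobayashi found numerically that the vector fields in these models
make an isotropic universe slightly more stable.
We prove that above a threshold they exclude collapse altogether, in the general
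Bianchi type-IX geometry and for any initial curvature, shear, and kinetic energy.
Let $\sds$ be the de Sitter entropy associated with an energy density $V_0$.
For U(1) fields with an arbitrary gauge-kinetic function, the expansion cannot stop while
the potential exceeds $V_0$ if the initial linking number of the electric and magnetic fluxes
is at least $2\sds/3$.
In an isotropic universe the threshold is $\sds/\sqrt3$, and this value is optimal.
For the SU(2) field with an arbitrary axion coupling, the same conclusion holds if the
initial Chern-Simons number differs from its vacuum values by at least
$\ga^2\sds/8\pi^2$.
Neither quantity is required to be conserved.
\end{abstract}
\maketitle

\section{Introduction}

Inflation dilutes spatial curvature and anisotropy, provided that the universe
survives long enough for it to begin.
For homogeneous universes with a positive cosmological constant, this is guaranteed
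except in Bianchi type IX~\cite{Wald}, where positive curvature can halt the expansion.
Wald's sufficient condition for type IX, which has been carried over to
scalar-field potentials~\cite{Kitada,Rendall}, requires that the
curvature of a round sphere of the same volume be already smaller than the vacuum energy.
It says nothing about a universe that starts out small and strongly curved.
The fate of such a universe depends on its matter content~\cite{Tolman,Belinsky}.

Vector fields are of interest in this respect, because they are part of
the background in several models of inflation.
Examples are axion-SU(2) inflation~\cite{Adshead} and models with U(1) fields
whose kinetic term depends on the inflaton~\cite{Watanabe,Yamamoto,Gorji}.
The isotropization of the axion-gauge field system has been studied in Bianchi
type I~\cite{Wolfson,MFK}. For an SU(2) field with a kinetic coupling, both inflating and
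collapsing type-IX solutions have been found numerically~\cite{Maeda}.
Closed Friedmann-Lema\^itre-Robertson-Walker (FLRW) solutions with a free SU(2) field
are known exactly~\cite{Hosotani,Galtsov,Gibbons}, the field behaving as radiation.

The work closest to ours is that of Murata and Kobayashi~\cite{MK}.
They constructed an isotropic triplet of vector fields on the three-sphere and
solved the closed FLRW equations numerically in both of the above models.
The vector fields were found to enlarge the set of inflating initial conditions,
but only modestly. The Bianchi type-IX problem was left open.
An analytic treatment is not immediate, because the couplings allow the vector fields to hand their energy
to the scalar field, whose kinetic energy is then redshifted away.
The classical criterion for a radiation-filled universe~\cite{Tolman} therefore does not apply.

In this paper, we show that the relevant quantity is the helicity of the vector fields, by which
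we mean the Chern-Simons number in the SU(2) case and the linking number of
the electric and magnetic fluxes in the U(1) case.
It is well known that helicity bounds the field energy from below~\cite{Woltjer,Arnold}, and
that its rate of change does so too~\cite{BPST}.
We combine these two facts with the Einstein equations. Helicity that is kept supplies energy which opposes
the curvature, while helicity that is lost increases the expansion rate.
This leads to thresholds, Eqs.~\eqref{th:su2} and~\eqref{th:u1}, above which no solution
can stop expanding before the potential has fallen below a prescribed value $V_0$.
They hold in the general type-IX geometry, for every axion coupling and every gauge-kinetic function.
For the isotropic U(1) triplet we determine the best possible threshold.

Our presentation proceeds as follows.
In Sec.~\ref{sec:general}, we derive a criterion for avoiding collapse that uses only the Einstein equations.
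We apply it to the axion-SU(2) model in Sec.~\ref{sec:su2} and to
U(1) fields in Sec.~\ref{sec:u1}.
Section~\ref{sec:conclusions} contains our conclusions.
An algebraic inequality and the solutions showing optimality are given in the two Appendices.

\section{Vector fields in a Bianchi type-IX universe}\label{sec:general}

\subsection{Basic equations}

We set $\mpl=1$ and write the metric as
\begin{align}
 \D s^2=-\D t^2+\frac{a^2(t)}{4}h_{ij}(t)\,\omega^i\omega^j,\qquad \det h=1,
\end{align}
where the left-invariant 1-forms on $S^3$ obey
$\D\omega^i=\frac12\epsilon_{ijk}\omega^j\wedge\omega^k$.
The matrix $h$ need not be diagonal. The spatial volume is $2\pi^2a^3$, and
$h_{ij}=\delta_{ij}$ gives the closed FLRW universe with curvature radius $a$.

Let $\kappa=h_1\le h_2\le h_3$ be the eigenvalues of $h$, so that $0<\kappa\le1$.
The spatial curvature scalar is $6r/a^2$, where
\begin{align}
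 3r=2\kappa(h_2+h_3)-(h_2+h_3)^2-\kappa^2+\frac{4}{\kappa}.
\end{align}
This decreases with $h_2+h_3\ge2/\sqrt\kappa$. Hence $3r\le4\sqrt\kappa-\kappa^2$.
With $q=\sqrt\kappa$ we have $3-4q+q^4=(1-q)^2(3+2q+q^2)\ge\frac32(1-q^2)^2$, and therefore
\begin{align}
 r\le\frac43\sqrt\kappa,\qquad 1-r\ge\frac12(1-\kappa)^2.\label{eq:r}
\end{align}

The matter consists of a homogeneous canonical scalar field $\phi$ with potential $V(\phi)$, and of
vector fields with a traceless energy-momentum tensor and energy density $\rho_A\ge0$.
The total energy density is $\rho=\dot\phi^2/2+V+\rho_A$.
With $H=\dot a/a$ and the shear $\sigma^2=\sigma_{ij}\sigma^{ij}/2$,
the Hamiltonian constraint and the Raychaudhuri equation are
\begin{align}
 3H^2&=\rho+\sigma^2-\frac{3r}{a^2},\label{eq:Fr}\\
 \dot H+H^2&=\frac13\left(V-\dot\phi^2-\rho_A-2\sigma^2\right).\label{eq:Ray}
\end{align}
The kinetic energy and the shear drop out of the equation for $y:=a^3H$,
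\begin{align}
 \dot y=a^3V-2ar+\frac13a^3\rho_A.\label{eq:y}
\end{align}
We say that the universe \emph{collapses} if $H$, initially positive, reaches zero.

\subsection{A criterion for avoiding collapse}\label{sec:criterion}

Fix an energy density $V_0>0$ and let
\begin{align}
 \sds:=\frac{24\pi^2\mpl^4}{V_0}
\end{align}
be the corresponding de Sitter entropy.
In the derivations we measure lengths in units of $V_0^{-1/2}$ and energy densities
in units of $V_0$. This amounts to setting $V_0=1$ and $\sds=24\pi^2$.
We define $x:=a^2$, so that $\dot x=2y/a$, and
\begin{align}
 Z:=3y^2+3x^2-x^3.
\end{align}
If $V\ge1$ and $y\ge0$, Eq.~\eqref{eq:y} gives
\begin{align}
 \dot y\ge a(x-2),\qquad \dot Z=6y\left[\dot y-a(x-2)\right]\ge0.\label{eq:Z}
\end{align}

Consider first an FLRW universe with $V=1$ and no vector fields.
Then $Z=a^6\dot\phi^2/2$ is constant.
Starting from $x<2$, the universe collapses if $Z<4$ and expands without bound if $Z>4$.
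The two cases are separated by the curve
\begin{align}
 y=y_c(x):=(2-x)\sqrt{\frac{1+x}{3}},\qquad 3y_c^2=4-3x^2+x^3,
\end{align}
along which $y_c$ decreases from $2/\sqrt3$ at $x=0$ to zero at $x=2$.
For a general solution with $x<2$, we define $p:=y/y_c(x)$.

The helicity will enter through a non-negative, locally Lipschitz function $n(t)$
satisfying, for almost all $t$, either
\begin{align}
 a^3\rho_A&\ge2\sqrt3\,|\dot n|+\frac{8\kappa n}{a},\label{hypA}
\end{align}
or, in the case of an FLRW metric,
\begin{align}
 a^3\rho_A&\ge2\sqrt3\left(\dot n^2+\frac{16n^2}{a^2}\right)^{1/2}.\label{hypB}
\end{align}
Our criterion is the following.

\medskip
\emph{Suppose that $H(t_0)>0$, and that $V\ge1$ and one of the conditions~\eqref{hypA}
and~\eqref{hypB} hold on $[t_0,t_1]$. If, at $t=t_0$,}
\begin{align}
 x\ge2\qquad\text{or}\qquad p+n>1,\label{eq:crit}
\end{align}
\emph{then $H>0$ on $[t_0,t_1]$. In particular, $n(t_0)\ge1$ is sufficient, whatever the other
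initial data are.}
\medskip

The main step is to show that $p+n$ cannot decrease in the region
$x<2$, $p>0$, $p+n\ge1$.
Using $y_c\dot y_c=a(x-2)y$ and Eq.~\eqref{eq:y}, we obtain
\begin{align}
 y_c\dot p\ge-a(2-x)(1-p^2)+2a(1-r)+\frac13a^3\rho_A.\label{eq:p}
\end{align}

Assume first Eq.~\eqref{hypB}, with $r=1$.
Put $k=\sqrt3\,y_c/2$, so that $1-k^2=x^2(3-x)/4$. The Cauchy-Schwarz inequality gives
\begin{align}
 \frac13a^3\rho_A\ge\frac{2}{\sqrt3}\left(k|\dot n|+\sqrt{1-k^2}\,\frac{4n}{a}\right)
 =y_c|\dot n|+4an\sqrt{1-\frac x3}.
\end{align}
Since $1-p^2\le2n$ in the region considered, it follows that
\begin{align}
 y_c(\dot p+\dot n)\ge4an\left[\sqrt{1-\frac x3}-\left(1-\frac x2\right)\right]\ge0.
\end{align}

Assume next Eq.~\eqref{hypA}.
Put $s=1-x/2\in(0,1)$, $\xi=\kappa/[3s(1-s)]$, and $\bar n=\min\{n,1\}$.
We have $y_c\le2/\sqrt3$ and $1-p^2\le\bar n(2-\bar n)$, and so Eq.~\eqref{eq:p} yields
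\begin{align}
 y_c(\dot p+\dot n)\ge2a\left\{1-r-s\left[2(1-\xi)\bar n-\bar n^2\right]\right\}.
\end{align}
The right-hand side is non-negative if $\xi\ge1$.
For $\xi<1$ the square bracket is at most $(1-\xi)^2$, and it suffices to show that
$1-r\ge s(1-\xi)^2$. If $\xi\le2/3$, the first inequality in Eq.~\eqref{eq:r} gives
\begin{align}
 r\le\frac{4}{\sqrt3}\sqrt{s(1-s)\xi}\le2\sqrt{(1-s)\,s\xi(2-\xi)}
 \le(1-s)+s\xi(2-\xi)=1-s(1-\xi)^2.
\end{align}
If $2/3<\xi<1$, then $1-\kappa\ge1-3\xi/4\ge\frac32(1-\xi)$, and the second inequality in
Eq.~\eqref{eq:r} gives $1-r\ge\frac98(1-\xi)^2$.
Thus $p+n$ is non-decreasing in both cases.

We also need the constraint. Either condition implies $\rho_A\ge8\kappa n/x^2$, and hence,
for $n>0$,
\begin{align}
 3H^2\ge1+\frac{8\kappa n}{x^2}-\frac{4\sqrt\kappa}{x}\ge1-\frac{1}{2n}.\label{eq:half}
\end{align}
Suppose now that $H$ first vanishes at $t_*\le t_1$.
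By Eq.~\eqref{eq:Z}, $y$ cannot decrease once $x\ge2$. Therefore $x<2$ on
$[t_0,t_*)$, and $p+n>1$ there.
Equation~\eqref{eq:half} gives $n(t_*)\le1/2$, so that $p>1/4$ just before $t_*$.
As $y(t_*)=0$, this forces $y_c=0$ at $t_*$, i.e., $x(t_*)=2$ and $Z(t_*)=4$.
Then $Z\le4$ at earlier times, which means $y\le y_c\le2-x$ and
$\dot x\le2(2-x)/a(t_0)$.
Such an $x$ cannot reach $2$ in a finite time. This contradiction proves the criterion.

The choice $n=0$ is always allowed. Thus, if the FLRW universe with $V=V_0$ and no vector
fields expands without bound from given values of $a$ and $H$, then no type-IX universe
with the same $a$, the same or larger $H$, and $V\ge V_0$ collapses.
In this sense neither vector fields nor anisotropy can do harm.
For comparison, Wald's condition reads $x>3$.

\subsection{The expansion rate}\label{sec:rate}

Let us show that the universe cannot linger near $H=0$ if the criterion is met with a margin.
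Suppose that $n(t_0)\ge1$ and $V\ge1+\varepsilon$ with $\varepsilon>0$. We claim that
\begin{align}
 \rho\le3CH^2,\label{eq:C}
\end{align}
where $C$ depends only on $\varepsilon$.

Whenever $n\ge3/4$, we have
$3r/x\le4\sqrt\kappa/x\le\sqrt{2/3}\,(1+6\kappa/x^2)\le\sqrt{2/3}\,\rho$.
Then $3H^2\ge\rho/6\ge1/6$. This applies in particular at $t_0$.
At other times it is enough to bound $xH^2=y^2/x^2$ from below, because $\rho\le3H^2+3/x$.
Put $x_\varepsilon=2/(1+\varepsilon)$.
If $x\le x_\varepsilon$ and $n<3/4$, then $p>1/4$ and $y>y_c(x_\varepsilon)/4$.
If $x_\varepsilon\le x\le6$, Eq.~\eqref{eq:y} shows that $y$ has not decreased since
this range was entered. The entry occurred either at $t_0$ or at $x=x_\varepsilon$, and in both cases
the preceding estimates bound $y$ from below.
If $x\ge6$, Eq.~\eqref{eq:Fr} gives $xH^2\ge1$. This proves Eq.~\eqref{eq:C}.

The thresholds derived below are proportional to $1/V_0$. If one of them is exceeded by
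a factor $1+\varepsilon$, we may therefore take $V_0/(1+\varepsilon)$ as the unit and use Eq.~\eqref{eq:C}.
As long as $V\ge V_0$, the $e$-folding number then satisfies
\begin{align}
 {\cal N}:=\int_{t_0}^tH\,\D t\ge\sqrt{\frac{V_0}{3C}}\,(t-t_0),\qquad
 {\cal N}\ge\frac{|\phi(t)-\phi(t_0)|}{\sqrt{6C}}.\label{eq:efold}
\end{align}
These bounds are uniform in the initial curvature, shear, and kinetic energy.

\section{Axion-SU(2) in a Bianchi type-IX universe}\label{sec:su2}

\subsection{Basic equations}

We consider the Lagrangian~\cite{Adshead}
\begin{align}
 {\cal L}=\frac R2-\frac12(\partial\phi)^2-V(\phi)-\frac14F^a_{\mu\nu}F_a^{\mu\nu}
 -\frac{\lambda}{4\fax}\phi\,\widetilde F^a_{\mu\nu}F_a^{\mu\nu},
\end{align}
with gauge coupling $\ga$, and the general left-invariant gauge field in the temporal gauge,
\begin{align}
 \ga A^a=-w_{ai}(t)\,\omega^i.
\end{align}
Here $w$ is a real $3\times3$ matrix.
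The spatial field strength is $\ga F^a=\cB_{ai}\D\omega^i$, where $\cB={\rm cof}\,w-w$ and
${\rm cof}\,w$ is the matrix of cofactors.
We have $\rho_A=\rho_E+\rho_B$, with
\begin{align}
 \rho_E=\frac{2h^{ij}\dot w_{ai}\dot w_{aj}}{\ga^2a^2},\qquad
 \rho_B=\frac{8h_{ij}\cB_{ai}\cB_{aj}}{\ga^2a^4}\ge\frac{8\kappa|\cB|^2}{\ga^2a^4},
 \label{eq:EB}
\end{align}
and $|\cB|^2=\cB_{ai}\cB_{ai}$. The Chern-Simons number is
\begin{align}
 \nu={\rm tr}\,w^Tw-2\det w,\qquad\frac{\partial\nu}{\partial w_{ai}}=-2\cB_{ai}.
\end{align}
The vacua $w=0$ and $w\in{\rm SO}(3)$ have $\nu=0$ and $\nu=1$, respectively.
We denote the distance from these values by
\begin{align}
 \delta:=\min\{|\nu|,|\nu-1|\}.
\end{align}
It is shown in Appendix~\ref{app:1} that
\begin{align}
 |\cB|^2\ge\frac38\delta\quad(0\le\nu\le1),\qquad
 |\cB|^2\ge\delta\quad(\text{otherwise}).\label{eq:Bdelta}
\end{align}

\subsection{Threshold for the Chern-Simons number}

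From Eq.~\eqref{eq:EB} and the Cauchy-Schwarz inequality,
$|\dot\nu|=2|\cB_{ai}\dot w_{ai}|\le(\ga^2a^3/2)\sqrt{\rho_E\rho_B}$.
For any $c\in[0,1]$ we thus have
\begin{align}
 a^3\rho_A\ge a^3\left[2c\sqrt{\rho_E\rho_B}+(1-c^2)\rho_B\right]
 \ge\frac{4c}{\ga^2}|\dot\nu|+\frac{8(1-c^2)\kappa}{\ga^2a}|\cB|^2.
\end{align}
For $0\le\nu\le1$ we take $n=\delta/(3\ga^2)$ and $c=1/(2\sqrt3)$.
By Eq.~\eqref{eq:Bdelta}, the right-hand side is then at least $2\sqrt3|\dot n|+33\kappa n/(4a)$.
For the other values of $\nu$ we take $n=2\delta/(3\ga^2)$ and $c=1/\sqrt3$, which gives
$2\sqrt3|\dot n|+8\kappa n/a$.
The function $n$ so defined is Lipschitz in $\nu$ and satisfies Eq.~\eqref{hypA}.
In terms of the instanton action $\sinst=8\pi^2/\ga^2$, we arrive at the following result.

\medskip
\emph{An expanding type-IX universe cannot collapse while $V\ge V_0$ if, initially,}
\begin{align}
 \sinst\,\delta\ge
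 \begin{cases}\sds&(0\le\nu\le1),\\[1mm] \sds/2&(\text{otherwise}).\end{cases}
 \label{th:su2}
\end{align}
\emph{This holds for every potential and every value of $\lambda$.}
\medskip

Only the numerical factors can be improved. To see this, take $V=1$,
$w={\rm diag}(\sqrt\nu,0,0)$, and $h={\rm diag}(\kappa,\kappa^{-1/2},\kappa^{-1/2})$, at a moment
when all velocities vanish. The Gauss and momentum constraints hold trivially.
Equation~\eqref{eq:Fr} reads $1+\rho_B=(4\sqrt\kappa-\kappa^2)/x$ with
$\rho_B=8\kappa\nu/(\ga^2x^2)$, and so
\begin{align}
 \nu=\frac{\ga^2\rho_B\,(4-\kappa^{3/2})^2}{8(1+\rho_B)^2}.
\end{align}
For $\rho_B>1$, Eq.~\eqref{eq:Ray} shows that this is a moment of maximal expansion.
Letting $\rho_B\to1$ and $\kappa\to0$, we obtain collapsing universes with $\sinst\nu$
arbitrarily close to $\sds/6$.
Thus Eq.~\eqref{th:su2} is optimal up to a factor of $6$ when $\ga^2\mpl^4/V_0\le1$, and up to a factor
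tending to $3$ when $\ga^2\mpl^4/V_0\to\infty$.

Let us compare with Ref.~\cite{MK}, where $V=\mu^4[1+\cos(\phi/\fax)]$.
The isotropic field $\psi$ used there corresponds to $w_{ai}=\frac12(1+u)\delta_{ai}$ with
$u=a\psi$, so that $\nu=\frac12+\frac14(3u-u^3)$.
For $\psi=0$, which is the sphaleron~\cite{Gibbons}, Eq.~\eqref{th:su2} becomes
$\ga^2\le V_0/(6\mpl^4)$.
Smaller $\ga$ was seen in Ref.~\cite{MK} to allow larger curvature. We now see that
below this value of $\ga$ no curvature compatible with the constraint causes collapse while $V\ge V_0$.
For the reference values of that paper, $\ga=2\times10^{-6}$ and $\mu=10^{-3}\mpl$, the
condition $|u|\ge3$ gives $\delta\ge4$ and excludes collapse while $V\ge3\mu^4/2$.

\subsection{Large axion coupling}

The cosine potential is steep, and so we must also check that the axion stays at
$V\ge V_0$ long enough. This is so for large $\lambda$.

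\medskip
\emph{Fix expanding initial data for which Eq.~\eqref{th:su2} holds strictly with $V(\phi(t_0))>0$ in
place of $V_0$. For any ${\cal N}_*$ and all sufficiently large $|\lambda|$,
the universe expands by ${\cal N}_*$ $e$-folds, during which
$\phi-\phi(t_0)={\cal O}(1/\lambda)$.}
\medskip

Note that the constraints do not involve $\lambda$.
Choose $V_0<V(\phi(t_0))$ such that the inequality is still strict, and choose $T$ such that
Eq.~\eqref{eq:efold} gives ${\cal N}\ge{\cal N}_*$ at $t_0+T$.
Consider the largest interval $[t_0,t_1]\subset[t_0,t_0+T]$ on which $V\ge V_0$.
On this interval $H>0$, and Eqs.~\eqref{eq:Fr} and~\eqref{eq:Ray} imply $\dot H\le1/a^2$.
Hence $3H^2+3/a^2$ is non-increasing. It bounds $\rho+\sigma^2$, and therefore
$a$, $h$, $h^{-1}$, $\phi$, $w$, and their first derivatives are bounded independently of $\lambda$.
In particular, the solution cannot break down there. The field equations are
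\begin{align}
 \frac{\D}{\D t}(a^3\dot\phi)+a^3V_{,\phi}&=\tilde\lambda\dot\nu,\label{eq:ax}\\
 \dot\Pi_{ai}+a^3\frac{\partial\rho_B}{\partial w_{ai}}&=2\tilde\lambda\dot\phi\,\cB_{ai},
 \label{eq:ym}
\end{align}
where $\Pi_{ai}=4ah^{ij}\dot w_{aj}/\ga^2$ and $\tilde\lambda=\pm4\lambda/(\fax\ga^2)$, the sign
depending on the orientation.
Integration of Eq.~\eqref{eq:ax} gives $\nu-\nu(t_0)={\cal O}(1/\lambda)$.
By Eq.~\eqref{eq:Bdelta}, $X:=\cB/|\cB|^2$ and $\dot X$ are then bounded for large $|\lambda|$.
Contracting Eq.~\eqref{eq:ym} with $X$ and integrating by parts, we find
\begin{align}
 2\tilde\lambda\,[\phi(t)-\phi(t_0)]=\Big[X_{ai}\Pi_{ai}\Big]_{t_0}^t
 +\int_{t_0}^t\left(a^3X_{ai}\frac{\partial\rho_B}{\partial w_{ai}}-\dot X_{ai}\Pi_{ai}\right)\D t
 ={\cal O}(1).
\end{align}
For large $|\lambda|$ the potential therefore stays strictly above $V_0$, and $t_1=t_0+T$, as required.

\section{Multiple U(1) vector fields}\label{sec:u1}

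\subsection{Basic equations}

We now turn to the model~\cite{Gorji,MK}
\begin{align}
 {\cal L}=\frac R2-\frac12(\partial\phi)^2-V(\phi)
 -\frac{f^2(\phi)}{4}\left(F^a_{\mu\nu}F_a^{\mu\nu}+\theta F^a_{\mu\nu}\widetilde F_a^{\mu\nu}\right),
\end{align}
where $F^a=\D A^a$ and $f$ is any smooth positive function.
The number of vector fields is arbitrary, and $\theta$ may be any bounded smooth function of $\phi$.
We put $\Theta:=1+2\sup|\theta|$.
The metric and $\phi$ are homogeneous, but no ansatz is imposed on the vector fields.

In the temporal gauge, let $E^a=\dot A^a$ and $B^a={\rm curl}\,A^a$. With a suitable
orientation, the vector-field Lagrangian is
$f^2\sum_a\{[(E^a)^2-(B^a)^2]/2+\theta E^a\cdot B^a\}$.
The electric flux $\Pi^a=f^2(E^a+\theta B^a)$ is divergence-free. We define
\begin{align}
 L^a:=\int A^a\cdot\Pi^a\,\D^3V\quad(\text{no sum}),\qquad L:=\sum_a|L^a|.
\end{align}
Each $L^a$ is gauge invariant and equals the Gauss linking integral of $B^a$ and $\Pi^a$.
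For the isotropic triplet $A^a=(a/2)\psi\,\omega^a$ of Ref.~\cite{MK} with $\theta=0$,
\begin{align}
 L=6\pi^2a^3f^2\left|\psi(\dot\psi+H\psi)\right|.\label{eq:Ltriad}
\end{align}
The Maxwell equations state that the time derivative of the densitized $\Pi^a$ is
the densitized ${\rm curl}\,[f^2(\theta E^a-B^a)]$. They give
\begin{align}
 \dot L^a=\int f^2\left[(E^a)^2-(B^a)^2+2\theta E^a\cdot B^a\right]\D^3V.\label{eq:Ldot}
\end{align}
No derivative of $f$ appears, and this is why $L$ is useful.

\subsection{Threshold for the linking number}

Let $e_a^2$ and $b_a^2$ be the spatial averages of $f^2(E^a)^2$ and $f^2(B^a)^2$, so that
$\rho_A=\sum_a(e_a^2+b_a^2)/2$.
Regard $B^a$ and $\Pi^a$ as closed 2-forms. Then $L^a$ does not depend on the metric, and we
may estimate it on the unit round sphere.
There the eigenvalues of the curl on divergence-free fields are $\pm2,\pm3,\dots$.
Hence $|L^a|$ is at most half the product of the round $L^2$ norms of the two 2-forms.
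Pointwise, the squared round norm of a 2-form is at most $a^4/\kappa$ times its squared physical norm.
Together with Eq.~\eqref{eq:Ldot}, this gives
\begin{align}
 \frac{\kappa|L^a|}{\pi^2a}\le a^3\,b_a(e_a+|\theta|b_a),\qquad
 \frac{|\dot L^a|}{4\pi^2}\le a^3\left(\frac{|e_a^2-b_a^2|}{2}+|\theta|e_ab_a\right).
\end{align}
For $c_1,c_2\ge0$ with $c_1^2+c_2^2=1$, we have
$c_1|e_a^2-b_a^2|/2+c_2e_ab_a\le(e_a^2+b_a^2)/2$ and $c_1e_ab_a+c_2b_a^2\le e_a^2+b_a^2$.
Summing over the fields and maximizing over $(c_1,c_2)$, we obtain
\begin{align}
 \Theta\,a^3\rho_A\ge\frac{1}{4\pi^2}\left(\dot L^2+\frac{16\kappa^2L^2}{a^2}\right)^{1/2}.
 \label{eq:Lbound}
\end{align}
For an FLRW metric this is Eq.~\eqref{hypB} with $n=L/(8\sqrt3\pi^2\Theta)$.
For a general metric we take $n=L/(16\pi^2\Theta)$ and $(c_1,c_2)=(\sqrt3/2,1/2)$, which gives
Eq.~\eqref{hypA}. We have thus proved the following.

\medskip
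\emph{An expanding closed universe cannot collapse while $V\ge V_0$ if, initially,}
\begin{align}
 \frac{L}{\Theta}\ge
 \begin{cases}\sds/\sqrt3&(\text{FLRW}),\\[1mm] 2\sds/3&(\text{Bianchi type IX}).\end{cases}
 \label{th:u1}
\end{align}
\emph{This holds for every potential and every gauge-kinetic function.}
\medskip

For $\theta=0$ the FLRW constant cannot be lowered.
In Appendix~\ref{app:2} we construct, for every positive $L<\sds/\sqrt3$, an exponential
coupling $f$ and an isotropic triplet that has this value of $L$ at some moment and later collapses,
with $V\equiv V_0$.
It follows also that the best type-IX constant lies between $1/\sqrt3\simeq0.58$ and $2/3$.
The coupling is essential here. For constant $f$ and $V\equiv V_0$, the quantity $a^4\rho_A\ge L/\pi^2$ is conserved in an FLRW
universe, and $L>3\sds/32$ would already suffice.

Below the threshold, the condition $p+n>1$ still applies.
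For the example of Ref.~\cite{MK} with $f=0.1$, $\psi=\mpl$, $\dot\psi=0$,
$1/(aH)^2=7.5$, and $\dot\phi^2/2=V=5\times10^{-3}\mpl^4$,
Eqs.~\eqref{eq:Fr} and~\eqref{eq:Ltriad} give $L\simeq72$, whereas $\sds\gtrsim4.7\times10^4$.
Those data lie far below the threshold, which is consistent with the small effect reported there.

Let us finally quantify how large the effect can be.
Take an FLRW universe with $V\equiv V_0$, $\theta=0$, and initial energy density $\rho=(1+\alpha)V_0$,
where $\alpha>1$.
Without vector fields $Z=\alpha x^3$, and collapse is avoided if and only if
\begin{align}
 \frac{\mpl^2}{a^2}\le V_0\left(\frac{\alpha}{4}\right)^{1/3}.
\end{align}
If the same excess energy is shared equally between the electric and magnetic fields of the triplet, then
$L=\pi^2\alpha x^2$. For every $f$, collapse is now avoided if
\begin{align}
 \frac{\mpl^2}{a^2}\le V_0\left(\frac{\alpha}{8\sqrt3}\right)^{1/2}.
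\end{align}
The admissible curvature is enlarged by a factor that grows as $\alpha^{1/6}$, without bound.
The exponent $1/2$ is the best possible, by the classical argument for radiation~\cite{Tolman}.
Indeed, $x^2(\rho-1)$ is non-increasing during the expansion. If $\alpha x^2<9/4$ initially,
Eq.~\eqref{eq:Fr} keeps $x$ below some $x_m<3/2$. Equation~\eqref{eq:Ray} then gives
$\ddot a/a\le(2-\rho)/3\le(2-3/x_m)/3<0$, and the universe collapses.

\section{Conclusions and discussion}\label{sec:conclusions}

We have examined analytically when vector fields prevent the collapse of a closed universe.
Our results can be summarized as follows.
\begin{itemize}
 \item In the axion-SU(2) model, no expanding Bianchi type-IX universe satisfying Eq.~\eqref{th:su2}
 can collapse while $V\ge V_0$, for any axion coupling.
 If the inequality holds strictly at the initial value of the potential, a sufficiently large coupling
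 gives any prescribed number of $e$-folds.
 \item For U(1) fields with any gauge-kinetic function, the corresponding condition is
 Eq.~\eqref{th:u1}. For FLRW universes with $\theta=0$, the threshold $\sds/\sqrt3$ is exact.
 \item Above the thresholds, the protection covers all values of the curvature, shear, and kinetic energy.
 With any fixed margin, the expansion is at least exponential at a uniform rate.
\end{itemize}

The results have the following limitations.
They hold only as long as $V\ge V_0$. How long this lasts depends on the potential,
as it does in a flat universe, and Eq.~\eqref{eq:efold} gives only a lower bound on the resulting $e$-folding number.
We have not estimated how large $\lambda$ must be for a given ${\cal N}_*$, nor have
we determined the best constants for the SU(2) field and for anisotropic universes.
Finally, the homogeneity of the metric was used in an essential way through Eq.~\eqref{eq:r}.
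Our bounds on the helicity of a collapsing universe resemble the bound by $\sds$
on observable entropy proposed in Ref.~\cite{Bousso}, although they are purely classical.
It would be interesting to know whether they have a local counterpart in inhomogeneous universes.

\appendix

\section{Proof of Eq.~\eqref{eq:Bdelta}}\label{app:1}

Both $\nu$ and $|\cB|$ are invariant under $w\to O_1wO_2$ with $O_1,O_2\in{\rm SO}(3)$.
We may therefore take $w={\rm diag}(w_1,w_2,w_3)\neq0$, for which $\cB_{11}=w_2w_3-w_1$ and cyclically.

For $\nu>1$ we use the identity
\begin{align}
 \cB_{11}^2=(1-w_2^2)(1-w_3^2)+\nu-1
\end{align}
and its cyclic permutations. Two of the three numbers $1-w_i^2$ have a non-negative product, and so
$|\cB|^2\ge\nu-1$.

For the remaining cases, put ${\rm tr}\,w^Tw=3z^2$ with $z>0$.
Since $w_{ai}\cB_{ai}=3\det w-3z^2=\frac32(z^2-\nu)$, the Cauchy-Schwarz inequality gives
\begin{align}
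 |\cB|^2\ge\frac34\left(z-\frac\nu z\right)^2.
\end{align}
For $\nu<0$ this is at least $3|\nu|$.
For $0<\nu<1$, the inequality $\det w\le z^3$ implies $3z^2-2z^3\le\nu$.
Hence $z\le\zeta_-$ or $z\ge\zeta_+$, where $\zeta_-<1<\zeta_+$ are the positive roots of
$3\zeta^2-2\zeta^3=\nu$.
The function $z-\nu/z$ is increasing and equals $2\zeta(\zeta-1)$ at either root.
Therefore $|\cB|^2\ge3\zeta^2(1-\zeta)^2$ for one of the roots. Finally,
\begin{align}
 \nu(1-\nu)=\zeta^2(1-\zeta)^2(3-2\zeta)(1+2\zeta)\le4\zeta^2(1-\zeta)^2,
\end{align}
and so $|\cB|^2\ge\frac34\nu(1-\nu)\ge\frac38\delta$.

\section{Optimality of the threshold $\sds/\sqrt3$}\label{app:2}

We take $V=1$, $\theta=0$, $f=\exp(c\phi)$, and the isotropic triplet, and define
\begin{align}
 e=\sqrt{\frac32}\,a^3f(\dot\psi+H\psi),\qquad b=\sqrt6\,a^2f\psi,\qquad
 P=a^3\dot\phi,\qquad \ell=\frac{eb}{2x}.
\end{align}
Then $L=4\pi^2|\ell|$, and the threshold is $|\ell|=2\sqrt3$.
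Let a prime denote the derivative with respect to $\tau=-\ln a$, which increases toward the past.
The field equations become $x'=-2x$ and
\begin{align}
 b'&=-\left(1+\frac{cP}{y}\right)b-\frac{2xe}{y},&
 e'&=-\left(1-\frac{cP}{y}\right)e+\frac{2xb}{y},\label{eq:eb}\\
 \ell'&=\frac{b^2-e^2}{y}=\frac{P'}{2c},&
 y'&=\frac{6x^2-3x^3-e^2-b^2}{3y},\label{eq:ly}
\end{align}
with the constraint
\begin{align}
 3y^2=\frac{P^2}{2}+e^2+b^2+x^3-3x^2.\label{eq:con}
\end{align}

Given $0<\ell_*<2\sqrt3$, choose $P_1$ with $2\ell_*/\sqrt6<P_1<2\sqrt2$.
Choose $c>1/\sqrt6$ such that $P_*:=P_1-2c\ell_*>0$, and choose $0<x_1<P_*/5$.
At $x=x_1$ we impose $e=0$, $b=b_1$, and $P=-P_1$, and determine $y>0$ from Eq.~\eqref{eq:con}.
For $b_1=0$ we have $Z=P_1^2/2<4$, so that $y$ reaches zero at a finite later time, with $\dot y<0$.
By continuous dependence on the initial data, the universe also collapses for small $b_1>0$.
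We fix such a $b_1$ and show that $\ell=\ell_*$ at some earlier time.

Toward the past, $P=-P_1+2c\ell$. As long as $\ell\le\ell_*$, we have $P\le-P_*$ and
$y^2\ge P_*^2/6-x^2>P_*^2/12$.
The linear system~\eqref{eq:eb} never reaches $e=b=0$, and wherever $|e|=|b|$ it gives
\begin{align}
 (b^2-e^2)'\ge\frac{4b^2}{y}\left(cP_*-2x\right)>0.
\end{align}
Hence $|e|<|b|$ throughout, and $\ell$ increases from zero.

Suppose that $\ell$ never reaches $\ell_*$.
Since $y'\le2x^2/y$, $y$ is bounded. By Eq.~\eqref{eq:con} so are all the variables, and
the solution exists for $\tau\to\infty$.
Now $e^2\le|eb|\le2x\ell_*$ is integrable in $\tau$, and Eq.~\eqref{eq:ly} shows that $b^2$ is integrable too.
Thus $y$ and $P$ converge. By Eq.~\eqref{eq:con}, $b^2$ converges as well, necessarily to zero, and
$P/y\to-\sqrt6$. But then Eq.~\eqref{eq:eb} gives
\begin{align}
 (\ln|b|)'\to\sqrt6\,c-1>0,
\end{align}
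which contradicts $b\to0$.
The collapsing solution therefore passes through $L=4\pi^2\ell_*$ while it is expanding.

\end{document}
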